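# Opening toroidal triangulations by depth-first search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Despré, Gonçalves and Lévêque proved that the Poulalhon–Schaeffer algorithm, run on the minimal HTC Schnyder wood of a suitably rooted toroidal triangulation, outputs a toroidal unicellular map covering all edges. We give a short, self-contained proof. We first construct the output by an ordinary depth-first search of the dual, and then check that the algorithm follows this search. Separately, we construct the input orientation from scratch, using turning numbers and one shortest-path computation.

## 1. Known results and what is new

Poulalhon and Schaeffer [PS] encoded planar triangulations by trees, using a traversal that follows incoming edges and cuts outgoing ones. The main theorem of Despré, Gonçalves and Lévêque [DGL, Theorem 3] extends this to the torus. It is Theorem 1 below, and it also appears in Lévêque's habilitation [Lév, Theorem 18].

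Their proof, the simplest I know of, studies the traversal as a walk in the angle graph. It shows that:

- the walk terminates (Proposition 1);
- the primal and dual subgraphs it builds are connected (Lemma 3);
- the frontier between visited and unvisited angles is empty (Lemmas 4 and 5);
- the first cycle it creates is directed (Lemma 6);
- the dual subgraph is therefore a tree (Lemma 7).

It also uses two properties of the orientation (Lemmas 1 and 2). The second is derived from a structure theorem for toroidal Schnyder woods [GL, Theorem 7].

Related results do not give the theorem directly. Bernardi and Chapuy [BC] associate a unicellular spanning submap with every left-connected orientation, but this submap may have smaller genus than the surface. Lepoutre [Lep] obtains full genus for bicolorable maps by passing to the dual, where his orientation is geodesic and hence acyclic. Our dual can have directed cycles. Fusy and Lévêque [FL] obtain other toroidal bijections by adapting [BC].

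**What is new.** We prove Theorem 1 at full strength, assuming only elementary topology of the torus. Because we start from a depth-first search tree, termination, coverage, connectivity and the genus of the output are automatic. The five steps listed above are replaced by one claim about the order in which the two sides of an edge are met.

We keep three ideas from [DGL]: minimality is reachability in the dual, directed dual cycles are contractible, and Euler's formula turns such a cycle into a separating triangle. All three are proved here. The structure theorem of [GL] is replaced by the linear relation among three vectors of $\mathbb Z^2$, and the two Euler counts of [DGL, Lemma 4] become one.

The whole proof is Section 3. Section 4, which it does not use, contains two complements. One is the rule for recovering the triangulation. The other is a direct construction of the input orientation, which to my knowledge is new.

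## 2. Definitions and statement

A *toroidal triangulation* $G$ is a graph embedded in the oriented torus, whose faces are open discs of degree 3 and whose lift to the plane has no loops or multiple edges. A *separating triangle* is a closed walk of length 3 bounding an open disc that is not a face. The vertices in this open disc, and their angles, are *strictly inside* the triangle.

**Darts.** A *dart* $h$ is an edge with a direction of traversal. Write $\bar h$ for its reverse and $f(h)$ for the face on its right. Let $\sigma h$ be the next dart counterclockwise around the origin of $h$. Then $\varphi h:=\sigma\bar h$ is the next dart clockwise around $f(h)$. Given an orientation of $G$, a dart is *forward* if it agrees with the orientation, and *backward* otherwise.

As in [DGL, Section 11], an angle is identified with the dart that follows it counterclockwise around its vertex. The root angle is thus a dart $h_0$, with origin $v_0$ and face $f_0=f(h_0)$.

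**Homology.** A *flow* is an integer combination of darts, with $\bar h=-h$. Let $\partial f$ be the counterclockwise contour of a face $f$. A *boundary* is an integer combination of contours. Circulations modulo boundaries form the homology group $\mathbb Z^2$, on which the algebraic intersection number $x\cdot y$ is the determinant.

For orientations $D,D'$, let $D\setminus D'$ be the sum of the darts that are forward in $D$ and backward in $D'$. The two orientations are *homologous* if $D\setminus D'$ is a boundary, in which case they have the same outdegrees. Write $D\le D'$ if
$$D\setminus D'=\sum_{f\ne f_0}\lambda_f\,\partial f\qquad\text{with all }\lambda_f\ge0 .$$

**Schnyder woods.** A *Schnyder wood* is an orientation with an edge colouring by $\mathbb Z/3$ such that, at every vertex:

- there is exactly one outgoing edge $e_i$ of each colour $i$;
- $e_0,e_1,e_2$ occur in counterclockwise order;
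- incoming edges of colour $i$ lie in the counterclockwise sector from $e_{i+1}$ to $e_{i+2}$.

It is *crossing* if, for all $i\ne j$, some cycle of colour $i$ meets some cycle of colour $j$. An *HTC Schnyder wood* is an orientation homologous to a crossing Schnyder wood. In particular it is a *3-orientation*: all outdegrees are 3. It is *minimal* if it is minimal for $\le$ among HTC Schnyder woods.

**Algorithm PS.** Start at $h=h_0$ with all edges unmarked. Apply the following rule and mark the edge just examined. Repeat until the current dart is $h_0$ again.

| Case | Edge of $h$ | Dart $h$ | Action | Next dart |
|---|---|---|---|---|
| 1 | unmarked | backward | add the edge to $U$ | $\varphi h$ |
| 2 | unmarked | forward | add a stem (half-edge) to $U$ at the origin of $h$ | $\sigma h$ |
| 3 | marked | backward | none | $\sigma h$ |
| 4 | marked | forward | none | $\varphi h$ |

**Theorem 1** ([DGL, Theorem 3]). *Let $G$ be a toroidal triangulation whose root angle is not strictly inside a separating triangle. Let $D$ be its minimal HTC Schnyder wood with respect to the root face. Then Algorithm PS terminates, and its output $U$ is a toroidal unicellular map covering all edges of $G$. That is, $U$ contains every vertex, its only face is an open disc, and every edge of $G$ gives an edge or a stem of $U$.*

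## 3. The proof

For a dart $h$, let $h^*$ be the dual dart that crosses it from $f(h)$ to $f(\bar h)$. The origin of $h$ lies on the left of $h^*$. Let $D^*$ be the digraph on the faces whose arcs are the $h^*$ with $h$ forward. (This is the reverse of the dual orientation in [DGL].)

Cycles are always simple. So a directed cycle of $D^*$ is a simple closed curve, and every edge it crosses is oriented from its left to its right.

### 3.1 Three facts about the dual

**Lemma 2.** *Every face is reachable from $f_0$ in $D^*$.*

*Proof.* Suppose the set $S$ of unreachable faces is nonempty. The nonzero flow $\sum_{f\in S}\partial f$ consists of the darts with an unreachable face on the left and a reachable face on the right. These darts are all backward. Reversing their edges gives an orientation $D'<D$ homologous to $D$, contradicting minimality. ∎

**Lemma 3.** *Every directed cycle $Z$ of $D^*$ separates the torus.*

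*Proof.* Let $Z(x)$ be the net amount of a flow $x$ that crosses $Z$ from left to right. It vanishes on boundaries. Let $D_0$ be a crossing Schnyder wood homologous to $D$. Then $Z(D\setminus D_0)=0$, while each dart of $D\setminus D_0$ that crosses $Z$ contributes $+1$. So $D$ and $D_0$ agree on all edges crossed by $Z$.

In $D_0$ each vertex has one outgoing edge of colour $i$, so the cycles of colour $i$ are directed and pairwise disjoint. Let $x_i$ be their sum. At a vertex common to $x_i$ and $x_{i+1}$, their four half-edges occur counterclockwise in the order
$$\text{out}_i,\quad \text{out}_{i+1},\quad \text{in}_i,\quad \text{in}_{i+1}.$$
So every common vertex is a positive crossing. Since $D_0$ is crossing, $x_i\cdot x_{i+1}>0$ for all $i$.

Like any three vectors of $\mathbb Z^2$, the homology classes of the $x_i$ satisfy
$$(x_1\cdot x_2)\,[x_0]+(x_2\cdot x_0)\,[x_1]+(x_0\cdot x_1)\,[x_2]=0 .$$
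The coefficients are positive and each $Z(x_i)\ge 0$, so each $Z(x_i)=0$. As $[x_0]$ and $[x_1]$ are independent, $Z$ has intersection number zero with every closed curve. Hence $Z$ separates. ∎

**Lemma 4.** *In a 3-orientation, every vertex on the left side of a separating directed dual cycle $Z$ is strictly inside a separating triangle.*

*Proof.* Let $R$ be the closed region on the left of $Z$. It is a disc or a torus with one hole, so $\chi(R)=\pm1$. Let $n',m',t'$ count the vertices, edges and faces lying entirely in $R$. The curve $Z$ crosses $k$ edges and $k$ faces. Their pieces cancel in Euler's formula, so $\chi(R)=n'-m'+t'$.

Each crossed face has one uncrossed side. Let $p$ of these sides lie outside $R$. Counting tails of edges, and then sides of edges, gives
$$3n'=m'+k,\qquad 2m'=3t'+(k-p).$$
Therefore $3\chi(R)=p\ge0$. So $R$ is a disc and $p=3$.

Adding the crossed open edges and open faces to $R$ attaches an open collar to it. The result is an open disc bounded by the closed walk formed by the $p=3$ outer sides. It contains a vertex, so it is not a face. ∎

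### 3.2 Proof of Theorem 1

Run a depth-first search of $D^*$ by calling $\mathrm{Scan}(h_0)$:

> $\mathrm{Scan}(g)$: enter the face $f(g)$. For $h=g,\ \varphi g,\ \varphi^2g$ in turn, do the following. Append $h$ to a list. Then, if $h$ is forward and $f(\bar h)$ has not been entered, call the edge of $h$ a *tree edge* and run $\mathrm{Scan}(\varphi\bar h)$.

By Lemma 2, every face is entered exactly once. So every dart is listed exactly once, and the duals of the tree edges form a spanning tree of the dual map.

The call made at a forward dart $h$ of a tree edge begins by listing $\varphi\bar h=\sigma h$ and ends by listing the backward dart $\bar h$. The search then resumes at $\varphi h=\sigma\bar h$. Hence, reading the list cyclically,

$$\text{the successor of a dart } h \text{ is }\begin{cases}\sigma h&\text{if its edge is a tree edge,}\\ \varphi h&\text{otherwise.}\end{cases}\tag{1}$$

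On a tree edge, the forward dart is listed first.

**Claim.** *On a non-tree edge, the backward dart is listed first.*

Suppose instead that the forward dart $h$ of a non-tree edge $e$ is listed before $\bar h$. Consider the moment when $h$ is listed. The face $f(\bar h)$ has been entered, since $e$ does not become a tree edge. Its scan is unfinished, since $\bar h$ is not yet listed. The faces with unfinished scans form the directed tree path from $f_0$ to $f(h)$. The part of this path starting at $f(\bar h)$, followed by $h^*$, is therefore a directed cycle $Z$ of $D^*$. It crosses only $e$ and tree edges, and it separates by Lemma 3.

Now follow the origins of the listed darts from $h_0$ to $h$. By (1), the origin moves only along non-tree edges that have a dart listed before $h$. None of these edges is crossed by $Z$. So $v_0$ is on the same side of $Z$ as the origin of $h$, namely the left side. By Lemma 4, $v_0$ is strictly inside a separating triangle. This contradiction proves the claim.

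It follows by induction that Algorithm PS runs through the list. On a tree edge it applies Case 2 and later Case 3. On a non-tree edge it applies Case 1 and later Case 4. In each case its next dart is the one given by (1).

So the algorithm stops after visiting every dart once. It turns the tree edges into stems and keeps all other edges. The complement of the vertices and kept edges consists of all faces of $G$ glued along a spanning tree of the dual, and this is an open disc. Thus $U$ is a toroidal unicellular map covering all edges. ∎

## 4. Two complements

### 4.1 Recovering the triangulation

**Corollary 5** ([DGL, Theorem 4]). *Walk counterclockwise around the face of $U$ from the root angle, and attach each stem met so as to create a triangular face on its left. The result is $G$.*

*Proof.* By (1), this walk meets the stems in the reverse of their order of creation. Suppose that all stems created after the stem $h$ have been restored correctly. The current root face then consists of the faces entered no later than $f(\bar h)$, glued along the remaining tree edges. The face $f(\bar h)$ is a leaf of this tree. So its sides $\varphi\bar h$ and $\varphi^2\bar h$ immediately follow the stem clockwise along the current root face. Closing the stem around these two sides restores the edge of $h$. ∎

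### 4.2 Constructing the orientation

Theorem 1 takes its orientation as given. In [DGL], this orientation comes from the existence of crossing Schnyder woods [GL] and from the lattice theory of [Pro, GKL]. See [FL, CFKP] for later constructions of toroidal orientations.

Section 3.2 uses only that $D$ is a 3-orientation satisfying the conclusions of Lemmas 2 and 3. We now build such an orientation directly, so that the passage from a bare triangulation to its unicellular map needs none of that theory. The use of dual potentials is classical [KNK, Pro]; the point is the choice of weights.

We need one standard fact, Hopf's Umlaufsatz and its toroidal version (see [Rei] for turning numbers on surfaces). On a flat torus, the tangent of a piecewise smooth simple closed curve turns in total by $r\cdot360^\circ$, where:

- $r=1$ if the curve bounds a disc on its left;
- $r=-1$ if it bounds a disc on its right;
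- $r=0$ if it does not separate, as it is then isotopic to a closed geodesic.

This also applies to a closed walk that becomes simple when pushed slightly to its left.

**Proposition 6.** *For every toroidal triangulation $G$ and face $f_0$, there is a 3-orientation $D$ satisfying the conclusions of Lemmas 2 and 3. Moreover, the orientation constructed below is homologous to every crossing Schnyder wood, and $D\le D'$ for every $D'$ homologous to $D$. It is therefore the orientation of Theorem 1.*

*Proof.* **Weights.** Draw the dual map on a flat torus with smooth edges. By deforming it near its vertices, arrange that the three edges leave each dual vertex in the directions $0^\circ,120^\circ,240^\circ$. Along a dual dart $h^*$, the tangent then turns by an odd multiple of $60^\circ$. Write this angle as $(1-2w(h))\,60^\circ$, and give $h^*$ the integer weight $w(h)$. Reversal negates the angle, so
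$$w(h)+w(\bar h)=1 .$$

Let $Z$ be a closed dual walk of length $k$ without U-turns. At each dual vertex it turns left or right by $60^\circ$. If it makes $p(Z)$ left turns, its total turning is $60^\circ$ times $(k-2w(Z))+(2p(Z)-k)$. Hence
$$w(Z)=p(Z)-3r(Z).\tag{2}$$

**No negative cycles.** Let $Z$ be a dual cycle.

- If $r(Z)=-1$, then $w(Z)>0$ by (2).
- If $r(Z)=0$, then $w(Z)=p(Z)>0$, because a dual cycle that always turns right surrounds a single vertex.
- If $r(Z)=1$, the left turns of $Z$ correspond to the uncrossed sides outside its disc. As in Lemma 4, these sides form a closed walk bounding an open disc. The lift of this walk to the plane encloses a bounded region, so it contains a cycle. Thus $p(Z)\ge3$ and $w(Z)\ge0$.

Every closed dual walk decomposes into cycles and back-and-forth steps, so its weight is nonnegative.

**The orientation.** Let $d(f)$ be the least weight of a dual walk from $f_0$ to $f$, and put
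$$w'(h)=w(h)+d(f(h))-d(f(\bar h)).$$
These are nonnegative integers with $w'(h)+w'(\bar h)=1$. Define $D$ by declaring $h$ forward when $w'(h)=0$. For a closed dual walk $Z$, the weight $w(Z)=w'(Z)$ then counts the steps $h^*$ of $Z$ with $h$ backward.

Shortest paths from $f_0$ use only darts with $w'=0$, which gives the conclusion of Lemma 2. Directed dual cycles have weight 0 and nonseparating cycles have positive weight, which gives that of Lemma 3. The dual walk going counterclockwise around a vertex $v$ has weight $\deg v-3$ by (2), so $v$ has outdegree 3.

**Its homology class.** Let $D_0$ be a crossing Schnyder wood, and let $C$ be a nonseparating monochromatic cycle of length $\ell$. Let $Z$ be the dual walk running alongside $C$ on its right. It crosses the $k$ darts that leave $C$ on that side.

By the Schnyder rule, exactly one of these darts at each vertex of $C$ is forward in $D_0$. So $k-\ell$ of them are backward in $D_0$. The walk $Z$ turns right once for each edge of $C$ and left otherwise, and $r(Z)=0$. By (2), $k-\ell$ of these darts are backward in $D$ as well.

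The flow $D\setminus D_0$ is a circulation, since the outdegrees agree. We have just shown that its intersection number with $C$ is zero. Two cycles of different colours that meet have nonzero intersection number, as in Lemma 3, so they are nonseparating and independent. Taking each of them as $C$ shows that $D\setminus D_0$ is a boundary.

**Minimality.** Let $D\setminus D'=\sum_f\lambda_f\,\partial f$. Since $\sum_f\partial f=0$, we may assume $\lambda_{f_0}=0$. A dart $h$ that is forward in $D$ has coefficient $\lambda_{f(\bar h)}-\lambda_{f(h)}\in\{0,1\}$ in this flow. So $\lambda$ does not decrease along arcs of $D^*$. Every face is reachable from $f_0$, hence $\lambda\ge0$ and $D\le D'$. ∎

Proposition 6 does not reprove that crossing Schnyder woods exist. It shows that the encoding does not need them.
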